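# Delocalised traces on right-angled Hecke algebras: a short proof without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak, Pooya, Raum and Skalski proved that the conjugacy class traces on a Hecke algebra of right-angled, hyperbolic type extend to a smooth subalgebra of the reduced Hecke C\*-algebra. We give a short, self-contained proof, based on one explicit norm that counts deletions of letters from reduced words. The proof does not use hyperbolicity, so the theorem holds for every right-angled Coxeter system.

## 1. Introduction

### Setting

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite and with length function $\ell$. Fix $q\in\mathbb R_{>0}^S$ and put $p_s=q_s^{1/2}-q_s^{-1/2}$. The Hecke algebra $\mathcal H$ is the complex algebra with basis $(T_w)_{w\in W}$ and multiplication

$$
T_sT_w=\begin{cases}T_{sw}&\text{if }\ell(sw)>\ell(w),\\ T_{sw}+p_sT_w&\text{if }\ell(sw)<\ell(w).\end{cases}\tag{1}
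$$

Equivalently, it is generated by the $T_s$, subject to $T_s^2=1+p_sT_s$ and to $T_sT_r=T_rT_s$ whenever $sr=rs$. We write its elements as $a=\sum_w a(w)T_w$.

Declaring the $T_w$ orthonormal gives a Hilbert space $\ell^2(W)$ with norm $\|\cdot\|_2$. The algebra $\mathcal H$ acts on it by left multiplication, with $T_w^*=T_{w^{-1}}$. Its completion in the operator norm $\|\cdot\|$ is $A=C^*_{\mathrm{red}}(W,S,q)$. Note that $\|a\|_2\le\|a\|$.

A *trace* is a linear functional vanishing on commutators. For example, $\tau(a)=a(e)$ is a trace, since $\tau(T_vT_w)=\langle T_w,T_{v^{-1}}\rangle$ is symmetric in $v$ and $w$.

Call $w\in W$ *minimal* if it has minimal length in its conjugacy class $\mathcal O$, and write $\ell(\mathcal O)$ for this length. A *clique* is a set $C\subseteq S$ of pairwise commuting generators, possibly empty. It defines a group element and a projection,

$$
w_C=\prod_{s\in C}s,\qquad e_C=\prod_{s\in C}\Big(\frac{T_s}{q_s^{1/2}+q_s^{-1/2}}+\frac1{1+q_s}\Big).
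$$

The $w_C$ represent the conjugacy classes of elements of finite order.

**Theorem.** *Let $(W,S)$ be any right-angled Coxeter system with $S$ finite, and let $q\in\mathbb R_{>0}^S$.*

**(A)** *For each conjugacy class $\mathcal O$ there is a unique trace $\varphi_{\mathcal O}$ on $\mathcal H$ such that $\varphi_{\mathcal O}(T_w)=1_{\mathcal O}(w)$ for all minimal $w$. The map $(c_{\mathcal O})\mapsto\sum c_{\mathcal O}\varphi_{\mathcal O}$ is an isomorphism from the space of all complex families indexed by conjugacy classes onto the space of traces on $\mathcal H$.*

**(B)** *There is a Banach $\ast$-algebra $\mathcal S$, containing $\mathcal H$ densely and continuously included in $A$, which is dense in $A$ and closed under holomorphic functional calculus. Every $\varphi_{\mathcal O}$ extends to a continuous trace on $\mathcal S$, of norm at most $\ell(\mathcal O)!$.*

**(C)** *Write $\varphi_C$ for the trace of the class of $w_C$. For cliques $C,D$ we have $\varphi_C(e_D)=0$ if $C\not\subseteq D$, and otherwise*

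$$
\varphi_C(e_D)=\prod_{s\in C}\frac1{q_s^{1/2}+q_s^{-1/2}}\prod_{s\in D\setminus C}\frac1{1+q_s}.
$$

*The resulting pairing $K_0(A)\times\mathbb R^{\{\text{cliques}\}}\to\mathbb R$ is non-degenerate.*

### Previous results

Puschnigg [P] constructed smooth subalgebras carrying all conjugacy class traces for hyperbolic groups. Nowak, Pooya, Raum and Skalski [NPRS, Theorems A–C] proved (A). For hyperbolic $W$ they also proved (B), with a Fréchet algebra and no explicit bound, and deduced (C).

Part (B) is the main result, and theirs is the only proof of it that I know. It quotes the Haagerup inequality of Caspers, Klisse and Larsen [CKL] and Marquis's work on conjugacy classes (see [M]). It then develops:

- a normal form for the terms of a product $T_wT_x$;
- a theory of "empowered differential seminorms";
- estimates comparing Sobolev norms with propagation seminorms;
- a quasi-derivation into an unconditional tensor product, which requires hyperbolicity;
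- an explicit formula for $\varphi_{\mathcal O}$ that factors through this tensor product.

Two later papers treat neighbouring questions. He and Schremmer [HS] prove the analogue of (A) for the generic Hecke algebras of Kac–Moody groups. Flores [F] proves that the Sobolev algebra of a tracial C\*-probability space with rapid decay is smooth. Neither of these results gives the extension of the traces.

### What is new

We replace the five constructions above by the linear map

$$
\Phi(T_{s_1}\cdots T_{s_n})=(1+\kappa t)^n(T_{s_1}+t)\cdots(T_{s_n}+t)\qquad(s_1\cdots s_n\text{ reduced}).
$$

Here $\kappa$ is a constant and $t$ is an indeterminate that marks deleted letters. Two short inductions (Lemmas 2 and 3) show that $\Phi$ is submultiplicative and that the coefficients of $\tau\circ\Phi$ dominate all the traces $\varphi_{\mathcal O}$. No formula for these traces is needed. The argument also removes the hyperbolicity assumption from (B) and (C), and gives a Banach algebra with explicit bounds.

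Beyond the basic facts recalled above, the proofs of (A) and (B) use only Tits's solution of the word problem and elementary Banach algebra theory. In particular, we prove the conjugacy lemma and the Haagerup inequality that we need. Part (C) is deduced as in [NPRS].

The idea of deleting letters was suggested by Dyer's theorem [D] that reflection length is the least number of letters one must delete from a reduced word to obtain the identity. Combining coefficientwise Leibniz inequalities with unconditional norms is Puschnigg's idea [P]. Our seminorms are differential seminorms in the spirit of Blackadar and Cuntz [BC], summed with weights as in Dales–Davie algebras (see [K]). The last spectral radius argument is known as Brandenburg's trick.

### Words

A *shuffle* interchanges two adjacent, distinct, commuting letters of a word. For right-angled systems, Tits's theorem [AB, Theorem 2.33] says the following.

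- **(W1)** Any two reduced words for the same element differ by shuffles.
- **(W2)** A word fails to be reduced exactly when it contains two occurrences of a letter $s$ such that all letters between them commute with $s$.

## 2. The traces: proof of (A)

Write $\equiv$ for congruence modulo the span $[\mathcal H,\mathcal H]$ of all commutators. If $w=svs$ with $s\in S$ and $\ell(w)=\ell(v)+2$, then

$$
T_w=T_sT_vT_s\equiv T_vT_s^2=T_v+p_sT_{vs},\tag{2}
$$

and both $v$ and $vs$ are shorter than $w$. Call $w$ *cyclically reduced* if it is not of this form. Minimal elements are cyclically reduced. The following converse is well known (cf. [M]).

**Lemma 1.** *If $g$ is minimal and $h=xgx^{-1}$ is cyclically reduced, then $h$ is minimal and $T_h\equiv T_g$.*

*Proof.* Induct on $\ell(x)$, the case $x=e$ being trivial. For $x\ne e$, concatenate a reduced word for $x$, a reduced word for $g$, and the reverse of the first word. The result is not reduced, because $h$ is cyclically reduced.

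The two occurrences of a letter $s$ given by (W2) lie in different pieces of this concatenation. Hence $\ell(xs)<\ell(x)$, and either $s$ commutes with $g$, or $g$ has a reduced word beginning or ending with $s$.

So $g'=sgs$ either equals $g$, or is obtained by moving $s$ from one end of a reduced word for $g$ to the other. In the latter case the new word is reduced, since $g$ is minimal. In both cases $g'$ is minimal and $T_{g'}\equiv T_g$. Now apply the induction hypothesis to $h=(xs)g'(xs)^{-1}$. ∎

Choose a minimal element $g_{\mathcal O}$ in each class. By (2), Lemma 1 and induction on length, the $T_{g_{\mathcal O}}$ span $\mathcal H/[\mathcal H,\mathcal H]$.

To prove independence we compare with the group algebra, as in [NPRS]. The defining relations show that

$$
\theta(T_s)=\tfrac12p_s+\sqrt{1+p_s^2/4}\;s
$$

defines a homomorphism $\theta\colon\mathcal H\to\mathbb CW$. Each $\theta(T_w)$ is a non-zero multiple of $w$ plus a combination of shorter elements.

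Let $a=\sum\alpha_{\mathcal O}T_{g_{\mathcal O}}\neq0$, and choose $\mathcal O$ with $\alpha_{\mathcal O}\ne0$ and $\ell(\mathcal O)$ maximal. The sum of the coefficients of $\theta(a)$ over $\mathcal O$ is then a non-zero multiple of $\alpha_{\mathcal O}$. Summation over $\mathcal O$ is a trace on $\mathbb CW$, so $a\not\equiv0$.

Thus the $T_{g_{\mathcal O}}$ form a basis of $\mathcal H/[\mathcal H,\mathcal H]$, and by Lemma 1 this basis does not depend on the choices. Traces are exactly the linear functionals on this quotient. Taking the $\varphi_{\mathcal O}$ to be the coordinate functionals proves (A). ∎

*Remark.* The same proof covers generic Hecke algebras, with $T_s^2=a_sT_s+b_s$, over any commutative ring. The spanning argument is unchanged. The quotient by commutators commutes with base change, so it suffices to prove independence over the polynomial ring $\mathbb Z[a_s,b_s:s\in S]$. Embed this ring in $\mathbb C$ and use $\theta(T_s)=a_s/2+\sqrt{b_s+a_s^2/4}\,s$.

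## 3. Deleting letters

### Positivity

Let $\chi\colon W\to\{\pm1\}$ be the character with $\chi(s)=-1$ exactly when $p_s<0$. The orthonormal basis $(\chi(w)T_w)$ satisfies (1) with $|p_s|$ in place of $p_s$. Passing to this basis changes neither $\mathcal H$ nor $A$, and multiplies each $\varphi_{\mathcal O}$ by a sign. So in proving (B), that is, throughout Sections 3–5, **we may assume that all $p_s\ge0$.**

Order $\mathcal H$ coefficientwise, and put $|a|=\sum_w|a(w)|T_w$. We never use the C\*-algebraic order. By (1), products of non-negative elements are non-negative. Hence

$$
|ab|\le|a|\,|b|,\qquad\text{and}\qquad |a|\le b\ \Longrightarrow\ \|a\|\le\|b\|.\tag{3}
$$

The second statement follows from $|a\xi|\le b\,|\xi|$ for $\xi\in\mathcal H$.

Let $t$ be a central indeterminate. We order $\mathcal H[t]$ by its coefficients in the basis $(t^kT_w)$. Then $\tau$ extends to an order-preserving tracial map $\mathcal H[t]\to\mathbb C[t]$.

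### The map $\Phi$

Put

$$
\kappa=1+\sum_{s\in S}p_s,\qquad \beta=1+\kappa t,\qquad F_s=\beta\,(T_s+t).
$$

Define a linear map $\Phi\colon\mathcal H\to\mathcal H[t]$ by $\Phi(T_w)=F_{s_1}\cdots F_{s_n}$, where $s_1\cdots s_n$ is a reduced word for $w$. It is well defined by (W1). Write

$$
\Phi(a)=\sum_{k\ge0}t^kD_ka .
$$

The linear maps $D_k\colon\mathcal H\to\mathcal H$ preserve order, and $D_0$ is the identity. Expanding the product gives

$$
\Phi(T_w)\ge t^{\ell(w)}\qquad\text{and}\qquad\Phi(T_w)\ge(1+t)^{\ell(w)}T_w.\tag{4}
$$

**Lemma 2.** *If $a,b\ge0$, then $\Phi(ab)\le\Phi(a)\Phi(b)$.*

*Proof.* We have $\beta^2\ge\beta$ and $\beta^2=\beta+\kappa t\beta\ge1+p_st\beta$. Therefore

$$
F_s^2\ \ge\ \beta^2T_s^2\ =\ \beta^2+p_s\beta^2T_s\ \ge\ 1+p_sF_s .
$$

We claim that $\Phi(T_sT_w)\le F_s\Phi(T_w)$. If $\ell(sw)>\ell(w)$, equality holds. Otherwise $\Phi(T_w)=F_s\Phi(T_{sw})$, and (1) gives

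$$
\Phi(T_sT_w)=(1+p_sF_s)\Phi(T_{sw})\le F_s^2\,\Phi(T_{sw})=F_s\Phi(T_w).
$$

By linearity, $\Phi(T_sb)\le F_s\Phi(b)$ for all $b\ge0$. Iterating along a reduced word for $v$ gives $\Phi(T_vb)\le\Phi(T_v)\Phi(b)$. Multiply by $a(v)$ and sum over $v$. ∎

**Lemma 3.** *If $k=\ell(\mathcal O)$, then $|\varphi_{\mathcal O}(a)|\le\tau(D_k|a|)$ for all $a\in\mathcal H$.*

*Proof.* It suffices to treat $a=T_w$. We induct on $\ell(w)$.

If $w$ is cyclically reduced, it is minimal by Lemma 1, so $\varphi_{\mathcal O}(T_w)=1_{\mathcal O}(w)$. If this is non-zero, then $\ell(w)=k$, and $\tau(D_kT_w)\ge1$ by (4).

Otherwise $w=svs$ as in (2). Put $b=T_vT_s^2=T_v+p_sT_{vs}\ge0$. By Lemma 2 and the trace property of $\tau$,

$$
\tau(\Phi(b))\le\tau\big(\Phi(T_v)F_s^2\big)=\tau\big(F_s\Phi(T_v)F_s\big)=\tau(\Phi(T_w)).
$$

Compare coefficients of $t^k$, and use (2) and the induction hypothesis for $v$ and $vs$:

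$$
|\varphi_{\mathcal O}(T_w)|=|\varphi_{\mathcal O}(b)|\le\tau(D_kb)\le\tau(D_kT_w).\qquad∎
$$

## 4. The Haagerup inequality

An inequality of the following kind is proved in [CKL, Theorem 3.4]. Any polynomial bound suffices for us. This permits a short proof, using their decomposition into creation, diagonal and annihilation operators.

**Lemma 4.** *There is a constant $M$ such that $\|a\|\le M(n+1)^{2|S|}\|a\|_2$ whenever $a\in\mathcal H$ is supported on elements of length $n$.*

*Proof.* On $\ell^2(W)$, let $\lambda_s$ be the unitary $T_x\mapsto T_{sx}$. Let $P_s$ be the projection onto the closed span of the $T_x$ with $\ell(sx)<\ell(x)$, and put $L_s=P_s\lambda_s$. Then $L_s^*=\lambda_sP_s=(1-P_s)\lambda_s$, so (1) reads

$$
T_s=L_s+p_sP_s+L_s^* .
$$

Say that these summands have *types* 1, 2 and 3. For distinct $s,r\in S$, (W1) and (W2) give two facts.

- If $s$ and $r$ commute, then $x$ has a reduced word beginning with $s$ exactly when $rx$ does. So $\lambda_s,P_s$ commute with $\lambda_r,P_r$, and the summands of $T_s$ commute with those of $T_r$.
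- If they do not commute, then $P_sP_r=0$. So a summand of $T_s$ times a summand of $T_r$ of smaller type is zero.

For a reduced word $u=s_1\cdots s_j$, put $L_u=L_{s_1}\cdots L_{s_j}$. This operator sends $T_x$ to $T_{ux}$ if $\ell(ux)=\ell(u)+\ell(x)$, and to $0$ otherwise. Let $\deg u\in\mathbb N_0^S$ count the occurrences of each letter in the word.

For fixed $d\in\mathbb N_0^S$, the $L_u$ with $\deg u=d$ have orthogonal ranges. Indeed, suppose $T_x$ lies in the range of $L_u$. Take any reduced word for $x$ and keep the first $d_s$ occurrences of each letter $s$. The resulting group element is unaffected by shuffles, so it equals $u$ by (W1). Thus $x$ and $d$ determine $u$. It follows that

$$
\sum_{\deg u=d}\|L_u^*\xi\|_2^2\le\|\xi\|_2^2\qquad(\xi\in\ell^2(W)).\tag{5}
$$

Now fix a reduced word for each $w$ of length $n$, and expand $T_w=T_{s_1}\cdots T_{s_n}$ into $3^n$ terms. By the two facts above, adjacent factors of decreasing type in a non-zero term can be interchanged by a shuffle. Sorting by type brings the term into the form

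$$
L_uB_CL_v^*,\qquad B_C=\prod_{s\in C}p_sP_s,\qquad w=u\,w_C\,v^{-1}.
$$

Here the letters of type 2 do form a clique $C$. They commute pairwise because the product of their diagonal projections is non-zero, and they are then distinct because the word is reduced.

Call $(\deg u,C,\deg v)$ the *shape* of the term. There are at most $2^{|S|}(n+1)^{2|S|}$ shapes. Sorting preserves the order of the occurrences of each letter, so $w$ and the shape determine the type of every factor. Hence each $w$ contributes at most one term of each shape.

The terms of $a=\sum a(w)T_w$ of one shape therefore add up to an operator

$$
X=\sum_{(u,v)\in I}a(uw_Cv^{-1})\,L_uB_CL_v^*,
$$

where $\deg u$ and $\deg v$ are constant on $I$ and the elements $uw_Cv^{-1}$ are distinct. By Cauchy–Schwarz and (5),

$$
|\langle X\xi,\eta\rangle|\le\|B_C\|\sum_{(u,v)\in I}|a(uw_Cv^{-1})|\,\|L_v^*\xi\|_2\|L_u^*\eta\|_2\le\kappa^{|S|}\|a\|_2\|\xi\|_2\|\eta\|_2 .
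$$

Summing over the shapes proves the lemma with $M=(2\kappa)^{|S|}$. ∎

## 5. The smooth subalgebra: proof of (B)

For $a\in\mathcal H$ define

$$
N_k(a)=\big\|D_k|a|\big\|,\qquad \nu(a)=\sum_{k\ge0}\frac{N_k(a)}{k!}.
$$

The sum has finitely many non-zero terms. By (3), each $N_k$ is a seminorm that is monotone in $|a|$, and $\|a\|\le N_0(a)\le\nu(a)$. By (3) and Lemma 2,

$$
N_k(ab)\le\sum_{i+j=k}N_i(a)N_j(b).\tag{6}
$$

Since $(i+j)!\ge i!\,j!$, the norm $\nu$ is submultiplicative. Also $\nu(a^*)=\nu(a)$, because $D_k|a^*|=(D_k|a|)^*$. **Let $\mathcal S$ be the Banach $\ast$-algebra obtained by completing $\mathcal H$ in the norm $\nu$.**

**Step 1: the traces extend.** With $k=\ell(\mathcal O)$, Lemma 3 gives

$$
|\varphi_{\mathcal O}(a)|\le N_k(a)\le k!\,\nu(a).
$$

So $\varphi_{\mathcal O}$ extends continuously to $\mathcal S$. The extension is a trace by density.

**Step 2: $\mathcal S$ embeds in $A$.** The identity of $\mathcal H$ extends to a contractive homomorphism $\iota\colon\mathcal S\to A$ with dense range. Let $E_n\colon\mathcal H\to\mathcal H$ discard all terms of length greater than $n$. By monotonicity the $E_n$ are $\nu$-contractions. They therefore extend to $\mathcal S$, and by density $E_na\to a$ for all $a\in\mathcal S$. The coefficients of $E_na$ are the numbers $\langle\iota(a)T_e,T_w\rangle$ with $\ell(w)\le n$. So $\iota(a)=0$ forces $a=0$, and we regard $\mathcal S$ as a subalgebra of $A$.

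**Step 3: the spectral radius $\rho$ of $\mathcal S$ satisfies $\rho(a)\le N_0(a)$.** If exactly $m$ of the integers $k_1,\dots,k_n\ge0$ are non-zero, then

$$
(k_1+\dots+k_n)!\ \ge\ m!\,k_1!\cdots k_n!.
$$

Indeed, the multinomial coefficient counts the words with $k_i$ copies of the $i$-th symbol, and $m!$ of these words keep equal symbols together.

For any $\varepsilon>0$ we have $1/m!\le\exp(1/\varepsilon)\,\varepsilon^m$. Iterating (6) and grouping the terms by $m$, we obtain

$$
\begin{aligned}
\nu(a^n)&\le\sum_{k_1,\dots,k_n}\frac{N_{k_1}(a)\cdots N_{k_n}(a)}{(k_1+\dots+k_n)!}\\
&\le\sum_{m=0}^n\binom nm\frac{N_0(a)^{n-m}\nu(a)^m}{m!}
\ \le\ \exp(1/\varepsilon)\big(N_0(a)+\varepsilon\nu(a)\big)^n .
\end{aligned}
$$

By continuity, $N_0$ and the resulting bound extend from $\mathcal H$ to $\mathcal S$. Take $n$-th roots, let $n\to\infty$, and then let $\varepsilon\to0$.

**Step 4: $\rho(a)\le\|a\|$.** For $a\in\mathcal H$, let $a_n$ be the part of $a$ supported on elements of length $n$. By (4), $D_k|a|\ge\binom nk|a_n|$. Hence

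$$
\nu(a)\ge\omega_n\|a_n\|_2,\qquad\text{where }\ \omega_n=\sum_k\frac1{k!}\binom nk .
$$

Also $\|a\|\ge\|a_n\|_2$, so $\|a_n\|_2^2\le\|a\|\,\nu(a)/\omega_n$. Applying Lemma 4 to each $|a_n|$ gives

$$
N_0(a)\le M\sum_n(n+1)^{2|S|}\|a_n\|_2\le M'\sqrt{\|a\|\,\nu(a)} .
$$

Here $M'=M\sum_n(n+1)^{2|S|}\omega_n^{-1/2}$ is finite, because $\omega_n$ grows faster than every polynomial.

The bound $N_0(a)\le M'\sqrt{\|a\|\,\nu(a)}$ extends to $\mathcal S$ by continuity. Apply it, together with Step 3, to the powers of $a\in\mathcal S$:

$$
\rho(a)^{2n}=\rho(a^n)^2\le (M')^2\,\|a\|^n\,\nu(a^n).
$$

Taking $n$-th roots and letting $n\to\infty$ yields $\rho(a)^2\le\|a\|\,\rho(a)$, as required.

**Step 5: functional calculus.** Let $a\in\mathcal S$ be invertible in $A$. Choose $b\in\mathcal H$ with $\|1-ab\|<1$. By Step 4, the series in

$$
a^{-1}=b\sum_{n\ge0}(1-ab)^n
$$

converges in $\mathcal S$. Thus every element of $\mathcal S$ has the same spectrum in $\mathcal S$ as in $A$. The Cauchy integrals defining its holomorphic functional calculus therefore converge in the Banach algebra $\mathcal S$. This proves (B). ∎

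## 6. The pairing: proof of (C)

We return to arbitrary $q$ and use the same two published results as [NPRS].

- The continuous inclusion of a dense, inverse-closed, unital Banach subalgebra into a C\*-algebra induces an isomorphism in K-theory [B, Théorème A.2.1].
- For every right-angled $(W,S)$ and every $q$, the group $K_0(A)$ is free abelian with basis $([e_D])_D$, indexed by the cliques [RS].

By the first result and (B), each $\varphi_{\mathcal O}$ defines a homomorphism on $K_0(A)\cong K_0(\mathcal S)$. It sends $[e_D]$ to $\varphi_{\mathcal O}(e_D)$.

The abelianisation $W\to(\mathbb Z/2)^S$ shows that the $w_C$ are minimal and pairwise non-conjugate. Expanding the definition of $e_D$ gives

$$
e_D=\sum_{C\subseteq D}\ \prod_{s\in C}\frac1{q_s^{1/2}+q_s^{-1/2}}\prod_{s\in D\setminus C}\frac1{1+q_s}\ T_{w_C}.
$$

The formula for $\varphi_C(e_D)$ now follows from (A). The real matrix $(\varphi_C(e_D))_{C,D}$ is triangular with respect to inclusion and has non-zero diagonal. It is therefore invertible, so the pairing is non-degenerate in both variables. ∎

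## 7. A consequence for groups

**Corollary.** *Let $G$ be a subgroup of a finitely generated right-angled Coxeter group $W$. Then $C^*_{\mathrm{red}}(G)$ has a dense Banach subalgebra, containing $\mathbb CG$ and closed under holomorphic functional calculus, to which all conjugacy class traces of $G$ extend continuously.*

*Proof.* Take $q\equiv1$, and let $\mathcal S_G$ be the closure of $\mathbb CG$ in $\mathcal S$. The closure of $\mathbb CG$ in $A$ is $C^*_{\mathrm{red}}(G)$, so Step 5 applies to $\mathcal S_G$ with $b\in\mathbb CG$. Each conjugacy class of $G$ lies in a conjugacy class $\mathcal O$ of $W$, and for $a\in\mathbb CG$ we have

$$
\sum_{w\in\mathcal O}|a(w)|=\varphi_{\mathcal O}(|a|)\le\ell(\mathcal O)!\,\nu(a).\qquad∎
$$

This applies, for example, to all finitely generated right-angled Artin groups, since they embed in right-angled Coxeter groups [DJ].
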